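\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}

\title{Matroids that respect the balanced cycles of a gain graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matroid on the edges of a gain graph \emph{respects balance} if the cycles that are circuits are exactly the balanced ones. Walsh recently obtained such matroids as elementary lifts of frame matroids over quotient groups. We extend this construction to lifts of every rank and show that the extension is complete: over any group, it accounts for every way of assigning balance-respecting matroids to loopless gain graphs that is compatible with isomorphisms and subgraphs.

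For a finite group $\Gamma$ we prove, with no further hypothesis, that every balance-respecting matroid on the complete $\Gamma$-gain graph with $n\ge5$ vertices is a quotient of one of at most three explicit matroids. For $n\ge4$ we list all those that are lifts of a frame matroid over a quotient group, which solves Walsh's problem on rank-$t$ lifts. Both bounds on $n$ are best possible.
\end{abstract}

\section{Introduction}

In a \emph{$\Gamma$-gain graph} $(G,\psi)$, each oriented edge of the graph $G$ carries an element of the group $\Gamma$, its \emph{gain}, and opposite orientations carry inverse gains. A cycle is \emph{balanced} when the gains around it multiply to the identity $\ep$. We say that a matroid on $E(G)$ \emph{respects balance} if the cycles of $G$ that are circuits are exactly the balanced ones. Zaslavsky's frame matroid $F(G,\psi)$ and lift matroid $L(G,\psi)$ \cite{Zaslavsky} have this property for every group. This paper asks which other matroids have it.

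Our starting point is work of Walsh \cite{Walsh}. A \emph{Frobenius partition} of $\Gamma$ with \emph{kernel} $\Gamma_1$ consists of a normal subgroup $\Gamma_1$ and a conjugation-closed family $\cA$ of nontrivial malnormal subgroups, such that each non-identity element lies in exactly one member of $\{\Gamma_1\}\cup\cA$. From such a partition Walsh builds a balance-respecting elementary lift $M(\Gamma,\Gamma_1,\cA,G,\psi)$ of the frame matroid $F(G,\psi/\Gamma_1)$ over $\Gamma/\Gamma_1$ \cite[Theorem 1.1]{Walsh}. Let $K_n^\Gamma$ be the complete gain graph, which has $n$ vertices and one edge of each gain between each pair. Walsh also shows that, for finite $\Gamma$ and $n\ge4$, every balance-respecting elementary lift of $F(K_n^\Gamma,\psi/\Gamma_1)$ is of this form \cite[Theorem 1.2]{Walsh}, and asks which finite groups admit lifts of higher rank \cite[Problem 7.2]{Walsh}.

We will replace the single Frobenius partition by a matroid whose flats are Frobenius partitions of quotients of $\Gamma$. For a normal subgroup $\Gamma_1$, let
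\[
\cD=\Gamma_1\sqcup(\Gamma-\Gamma_1)^2 .
\]
Suppose that $\Lambda\le\Gamma_1$ is normal in $\Gamma$, and that we are given a Frobenius partition of $\Gamma/\Lambda$ with kernel $\Gamma_1/\Lambda$. We record these data by the subset of $\cD$ consisting of $\Lambda$ and all pairs whose two entries map into the same part, and call this subset a \emph{Frobenius set}. A \emph{Frobenius geometry} on $\Gamma$ with \emph{kernel} $\Gamma_1$ is a matroid $P$ on $\cD$ in which every flat is a Frobenius set and $\ep$ is the only loop in $\Gamma_1$. (All infinite matroids in this paper are finitary.)

\begin{theorem}\label{thm:construction}
Let $P$ be a Frobenius geometry with kernel $\Gamma_1$ on a group $\Gamma$. Then each $\Gamma$-gain graph $(G,\psi)$ has an associated matroid $M_P(G,\psi)$ that respects balance and is a lift of $F(G,\psi/\Gamma_1)$. On $K_n^\Gamma$ with $n\ge2$, its rank exceeds that of this frame matroid by $r(P)$.
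\end{theorem}

\noindent The earlier constructions correspond to geometries of rank at most one.
\begin{itemize}[leftmargin=1.5em]
\item Rank zero gives the frame matroid.
\item Rank one with $\Gamma_1=\Gamma$ gives the lift matroid.
\item In general, a geometry of rank at most one is the same thing as a Frobenius partition, and $M_P$ is Walsh's matroid. As shown in \cite{Walsh}, this includes matroids of Bernstein \cite{Bernstein} and of Anderson, Su, and Zaslavsky \cite{ASZ}.
\end{itemize}

Our first converse holds for all groups and does not assume that the matroid is a lift of anything. A \emph{$\Gamma$-construction} assigns a balance-respecting matroid to each finite loopless $\Gamma$-gain graph, so that gain-preserving isomorphisms induce matroid isomorphisms and subgraphs receive restrictions. We write $K_\infty^\Gamma$ for the complete gain graph on a countably infinite vertex set.

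\begin{theorem}\label{thm:infinite}
Let $\Gamma$ be a group. The map $P\mapsto M_P$ is a bijection from the Frobenius geometries on $\Gamma$ to the $\Gamma$-constructions. Moreover, every balance-respecting matroid on $K_\infty^\Gamma$ is a quotient of $M_P(K_\infty^\Gamma)$ for some Frobenius geometry $P$.
\end{theorem}

This may be compared with Zaslavsky's theorem that $F$ and $L$ are the only restriction-compatible constructions on all biased graphs that lie between $L$ and $F$ \cite[Theorem 4.5]{Zaslavsky}. The matroids lying between these two on a single biased graph were studied by Bowler, Funk, and Slilaty \cite{BFS}.

For finite groups everything becomes explicit. Call a subgroup $\Gamma_1$ of a finite group $\Gamma$ \emph{admissible} if it is trivial, is equal to $\Gamma$, or is the Frobenius kernel of $\Gamma$ (when $\Gamma$ is a Frobenius group). There are at most three admissible subgroups. A \emph{normal matroid} on $\Gamma_1$ is a matroid $Q$ on $\Gamma_1$ whose flats are normal subgroups of $\Gamma$ and whose only loop is $\ep$. We will see that the matroids of Theorem \ref{thm:construction} are then exactly the matroids $M_Q$ with rank function
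\begin{equation}\label{eq:finite}
r(X)=r_{F(G,\psi/\Gamma_1)}(X)+r_Q(\kappa(X)),
\end{equation}
where $\Gamma_1$ is admissible, $Q$ is normal, and $\kappa(X)$ is the set of elements of $\Gamma_1$ that are gains of closed walks in $X$.

Call $(\Gamma,\Gamma_1)$ \emph{scalar} if, up to isomorphism, $\Gamma_1=\GF(q)^d$ with $d\ge1$ and $\Gamma=\Gamma_1\rtimes A$, where $A\le\GF(q)^\times$ acts by scaling. We allow $A$ to be trivial. By passing to a subfield we may assume that $A$ generates the field $\GF(q)$, and we then let $Q^*$ be the matroid of linear dependence on $\GF(q)^d$. For all other admissible $\Gamma_1$, let $Q^*$ have only the flats $\{\ep\}$ and $\Gamma_1$. Write $U_n(\Gamma,\Gamma_1)$ for $M_{Q^*}(K_n^\Gamma)$. The next theorem assumes neither symmetry nor any relation to a frame matroid.

\begin{theorem}\label{thm:quotient}
Let $\Gamma$ be a nontrivial finite group and let $n\ge5$. A matroid $M$ on $K_n^\Gamma$ respects balance if and only if its unbalanced cycles are independent and $M$ is a quotient of $U_n(\Gamma,\Gamma_1)$ for an admissible subgroup $\Gamma_1$.
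\end{theorem}

\noindent For lifts of frame matroids we obtain an exact list, which answers \cite[Problem 7.2]{Walsh}.

\begin{theorem}\label{thm:lifts}
Let $\Gamma_1$ be a normal subgroup of a finite group $\Gamma$ and let $n\ge4$. If $\Gamma_1$ is not admissible, then no lift of $F(K_n^\Gamma,\psi/\Gamma_1)$ respects balance. If it is admissible, then $Q\mapsto M_Q(K_n^\Gamma)$ is a bijection from the normal matroids on $\Gamma_1$ to the balance-respecting lifts.

For $t\ge2$, there is a balance-respecting rank-$t$ lift if and only if, up to isomorphism, $\Gamma_1=\GF(q)^d$ and $\Gamma=\Gamma_1\rtimes A$ for some prime power $q$, some $d\ge t$, and some $A\le\GF(q)^\times$ acting by scaling.
\end{theorem}

When $\Gamma_1=\Gamma$, the existence of these lifts is due to Walsh \cite{Walsh22}, and the fact that $\Gamma$ must be elementary abelian is due to Bernstein and Walsh \cite{BW}. Walsh \cite[Section 7.2]{Walsh} predicted that $\GF(q)^t\rtimes\GF(q)^\times$ would admit a rank-$t$ lift.

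Section \ref{sec:prelim} collects notation and preliminary lemmas. We prove Theorem \ref{thm:construction} in Section \ref{sec:construction} and work out examples, including all finite groups, in Section \ref{sec:examples}. Theorem \ref{thm:infinite} is proved in Section \ref{sec:infinite}. In Section \ref{sec:finite} we prove Theorems \ref{thm:quotient} and \ref{thm:lifts} and show that they are sharp. There we also remove the finiteness hypothesis from Walsh's converse, and determine all groups for which $K_n^\Gamma$, with $n\ge5$, carries a balance-respecting matroid other than $F$ and $L$. Section \ref{sec:future} states the case that remains open.

\section{Preliminaries}\label{sec:prelim}

We follow Oxley \cite{Oxley} and write $X+e$ for $X\cup\{e\}$. A matroid $M$ is a \emph{lift} of $N$, and $N$ is a \emph{quotient} of $M$, if $\cl_M(X)\subseteq\cl_N(X)$ for all $X$. Equivalently, each flat of $N$ is a flat of $M$. In this case
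\begin{equation}\label{eq:lift}
r_M(Y)-r_M(X)\ge r_N(Y)-r_N(X)\qquad\text{for all finite }X\subseteq Y
\end{equation}
(see \cite[Proposition 7.3.6]{Oxley}), so $M=N$ if they have the same finite rank. The lift has \emph{rank $t$} if $r(M)-r(N)=t$, and is \emph{elementary} if $t\le1$. An elementary lift of $N$ is determined by which circuits of $N$ remain dependent \cite{Brylawski}.

\subsection{Group theory}

We write $g^\gamma=\gamma^{-1}g\gamma$. A subgroup $A$ is \emph{malnormal} if $A\cap A^\gamma=\{\ep\}$ whenever $\gamma\notin A$. A finite group with a nontrivial proper malnormal subgroup $A$ is a \emph{Frobenius group}. Its \emph{kernel}, which consists of $\ep$ and the elements in no conjugate of $A$, is a normal subgroup that does not depend on $A$ (see \cite[Section 2.1]{Walsh}). The next two lemmas are classical, and we include their short proofs.

\begin{lemma}\label{lem:count}
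If $\{\Gamma_1\}\cup\cA$ is a Frobenius partition of a finite group $\Gamma$ and $A\in\cA$, then $\cA$ is the set of conjugates of $A$, and $\Gamma=\Gamma_1\rtimes A$. Hence the kernels of Frobenius partitions of $\Gamma$ are exactly the admissible subgroups.
\end{lemma}
\begin{proof}
The group $A$ is its own normalizer, so its conjugates cover $|\Gamma|-|\Gamma|/|A|\ge|\Gamma|/2$ non-identity elements. There is no room for two conjugacy classes of this kind, and so $|\Gamma_1|=|\Gamma|/|A|$.
\end{proof}

The second is the argument for the kernel of a translation plane, which goes back to Andr\'e \cite{Andre}.

\begin{lemma}\label{lem:andre}
Suppose that a group $\Delta$ is partitioned into at least two nontrivial normal subgroups. Then $\Delta$ is abelian, and is torsion-free or has prime exponent. If $\Delta$ is finite, the endomorphisms of $\Delta$ that map each part into itself form a field.
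\end{lemma}
\begin{proof}
Elements of different parts commute, since their commutator lies in both parts. If $x,x'$ lie in a part $A$ and $y\notin A$, then $x'$ commutes with $y$ and $yx$, and hence with $x$. So $\Delta$ is abelian, and we write it additively.

The endomorphisms in the statement form a ring. Suppose that one of them, $\phi$, kills a nonzero element $x$ of a part $A$. For $y\notin A$, the elements $y$ and $x+y$ lie in different parts and have the same image, so $\phi(y)=0$. Since $\Delta-A$ generates $\Delta$, we get $\phi=0$. Applying this to multiplication by a prime proves the first assertion. If $\Delta$ is finite, the ring is a finite division ring, and so is a field by Wedderburn's theorem.
\end{proof}

For $W\subseteq\cD$ and $g\in\Gamma-\Gamma_1$, put $\Lambda_W=W\cap\Gamma_1$ and $A_W(g)=\Lambda_W\cup\{h:(g,h)\in W\}$. Unwinding the definition shows that $W$ is a Frobenius set exactly when the following hold.
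\begin{enumerate}[label=(F\arabic*)]
\item $\Lambda_W$ is a normal subgroup of $\Gamma$, and the pairs in $W$ form an equivalence relation on $\Gamma-\Gamma_1$ that is preserved by conjugation.
\item Each $A_W(g)$ is a subgroup.
\item If $(g,g^\gamma)\in W$, then $\gamma\in A_W(g)$.
\end{enumerate}
These conditions are preserved by directed unions. For a subgroup $H$ let
\[
\delta(H)=(H\cap\Gamma_1)\cup(H-\Gamma_1)^2 .
\]
Given a Frobenius set $W$, we call $H$ \emph{$W$-small} if $\delta(H)\subseteq W$. This happens exactly when $H$ is contained in $\Lambda_W$ or in some $A_W(g)$. Conjugates of $W$-small subgroups are $W$-small.

\subsection{Gain graphs}

Graphs may have loops and parallel edges, and a loop may be traversed in either direction. For an edge set $X$ and a vertex $u$, the \emph{gain group} $H_X(u)$ consists of the gains of the closed walks in $X$ at $u$. It is trivial if $X$ has no edge at $u$, and vertices in the same component have conjugate gain groups. If $e$ is an edge from $u$ to $v$ with gain $g$, then
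\begin{equation}\label{eq:add}
H_{X+e}(u)=\begin{cases}
\gen{H_X(u),\,gh^{-1}}&\text{if $X$ has a $u$--$v$ walk of gain $h$,}\\
\gen{H_X(u),\,gH_X(v)g^{-1}}&\text{if $X$ has no $u$--$v$ walk.}
\end{cases}
\end{equation}

Let $r_0$ denote graphic rank, and let $N=F(G,\psi/\Gamma_1)$. By \cite[Theorem 2.1]{Zaslavsky}, $r_N(X)$ is $r_0(X)$ plus the number of components of $X$ whose gain group is not contained in $\Gamma_1$. Thus $e\in\cl_N(X)$ if and only if
\begin{enumerate}[label=(N\arabic*)]
\item $X$ has a $u$--$v$ walk whose gain $h$ satisfies $gh^{-1}\in\Gamma_1$, or
\item neither $H_X(u)$ nor $H_X(v)$ is contained in $\Gamma_1$.
\end{enumerate}

The complete gain graph $K_V^\Gamma$ has an edge $g_{uv}=(g^{-1})_{vu}$, with gain $g$ from $u$ to $v$, for all distinct $u,v\in V$ and all $g\in\Gamma$. \emph{Switching} by $\eta\colon V\to\Gamma$ sends $g_{uv}$ to $(\eta(u)^{-1}g\eta(v))_{uv}$. This permutation preserves balance and each matroid $F(K_V^\Gamma,\psi/\Gamma_1)$, and it can be chosen to give any prescribed forest identity gains.

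\subsection{Matroids that respect balance}

In this subsection $|V|\ge4$ and $M$ is a balance-respecting matroid on $K_V^\Gamma$. The hypotheses of both lemmas are preserved when $M$ is replaced by its image under a switching.

\begin{lemma}\label{lem:rank}
If $X$ is connected with finite vertex set $S$, then $r(X)\ge|S|-1$, and $r(X)\ge|S|$ if $X$ contains an unbalanced cycle. Hence forests are independent, as are sets whose only cycle is unbalanced.
\end{lemma}
\begin{proof}
Every path is a proper subset of a balanced cycle, and so is independent. An unbalanced cycle is not a circuit and its proper subsets lie in paths, so it is also independent.

Switch so that a spanning tree of $X$ has identity gains. Balanced cycles show that $X$ spans $\ep_{uv}$ for all distinct $u,v\in S$, and hence spans a Hamilton path on $S$. If $X$ has an edge $g_{uv}$ with $g\ne\ep$, then $X$ also spans an unbalanced cycle with vertex set $S$. For the last assertion, extend the set to a connected one without creating cycles.
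\end{proof}

We will often use the following hypothesis:
\begin{equation}\tag{$*$}
|V|\ge5,\quad\text{or $M$ is a lift of $F(K_V^\Gamma,\psi/\Gamma_0)$ for some normal subgroup $\Gamma_0$.}
\end{equation}

\begin{lemma}\label{lem:walk}
Assume $(*)$. If $u\ne v$ and $X$ has a $u$--$v$ walk of gain $g$, then $g_{uv}\in\cl(X)$.
\end{lemma}
\begin{proof}
We may assume that $X$ is finite and connected, with vertex set $S$, and that a spanning tree has identity gains. For distinct $a,b\in S$ let $J_{ab}=\{h:h_{ab}\in\cl(X)\}$. Then $\ep\in J_{ab}$ and $J_{ba}=J_{ab}^{-1}$. It suffices to show that these sets all equal one subgroup.

Suppose that $|S|\ge3$. Balanced triangles give $J_{ab}J_{bc}\subseteq J_{ac}$ for distinct $a,b,c$. As every set contains $\ep$, it follows that they are all equal, and that they are closed under products and inverses.

Now let $S=\{u,v\}$ and $h,k\in J_{uv}$. Put $Y=\{\ep_{uv},h_{uv},k_{uv}\}$ and $e=(hk^{-1})_{uv}$, and suppose that $e\notin\cl(Y)$. For each $w\notin S$, the first case gives $e\in\cl(Y+\ep_{uw})$, so $\ep_{uw}\in\cl(Y+e)$ by exchange. If $|V|\ge5$, Lemma \ref{lem:rank} gives $r(Y+e)\ge5$, although $|Y+e|\le4$. If $M$ is a lift as in $(*)$, we contradict the fact that $Y+e$ does not span $\ep_{uw}$ in the frame matroid. So $J_{uv}$ is a subgroup.
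\end{proof}

\section{The construction}\label{sec:construction}

Fix a Frobenius geometry $P$ with kernel $\Gamma_1$ and a $\Gamma$-gain graph $(G,\psi)$. Let $N=F(G,\psi/\Gamma_1)$, and for an edge set $X$ let $\delta(X)=\bigcup_u\delta(H_X(u))$.

\begin{definition}\label{def:matroid}
The matroid $M_P(G,\psi)$ on $E(G)$ has rank function
\[
r(X)=r_N(X)+r_P(\delta(X)).
\]
\end{definition}

This formula is modeled on Walsh's lifts from a matroid on circuits \cite{Walsh22,BW}. Rank functions built from the gain groups of components were used earlier by Tanigawa \cite{Tanigawa}. We will verify the rank axioms directly. For a Frobenius set $W$, call $X$ \emph{$W$-neutral} if $\delta(X)\subseteq W$, that is, if all its gain groups are $W$-small. Subsets of $W$-neutral sets are $W$-neutral.

\begin{lemma}\label{lem:step}
Let $X\subseteq E(G)$ and $e\in E(G)$.
\begin{enumerate}[label=$(\alph*)$]
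\item If $e\notin\cl_N(X)$, then for each Frobenius set $W$, the set $X+e$ is $W$-neutral if and only if $X$ is.
\item If $e\in\cl_N(X)$, then there is $x\in\cD$ such that, for each Frobenius set $W$ and each $Y\supseteq X$, the set $Y+e$ is $W$-neutral if and only if $Y$ is $W$-neutral and $x\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ have gain $g$ from $u$ to $v$. Only the component containing $e$ matters, and we compute its gain group by \eqref{eq:add}.

For $(a)$, suppose that $X$ is $W$-neutral. Since (N2) fails, we may assume that $H_X(v)\le\Gamma_1$, so $H_X(v)\le\Lambda_W$. If $X$ has no $u$--$v$ walk, then $H_{X+e}(u)\le H_X(u)\Lambda_W$, which is $W$-small. If it has one, of gain $h$, then $gh^{-1}\notin\Gamma_1$ because (N1) fails, and $H_{X+e}(u)\le A_W(gh^{-1})$.

For $(b)$, first suppose that (N1) holds, and take $x=gh^{-1}$. Then $H_{Y+e}(u)=\gen{H_Y(u),x}$, which is $W$-small exactly when $H_Y(u)$ is $W$-small and $x\in\Lambda_W$.

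Otherwise (N2) holds. Choose $a\in H_X(u)-\Gamma_1$ and $b\in H_X(v)-\Gamma_1$, and take $x=(a,gbg^{-1})$. Since $x\in\delta(Y+e)$, one implication is clear. Suppose that $Y$ is $W$-neutral and $x\in W$. Then $A=A_W(a)$ contains $H_Y(u)$ and $gbg^{-1}$. It therefore contains the $W$-small group $gH_Y(v)g^{-1}$, and we are done if $Y$ has no $u$--$v$ walk. If $Y$ has such a walk, of gain $h$, then $hbh^{-1}\in H_Y(u)\le A$. The element $hg^{-1}$ conjugates $hbh^{-1}$ to $gbg^{-1}$, and both lie in $A-\Gamma_1$. By (F3) we have $hg^{-1}\in A$, so $H_{Y+e}(u)\le A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
We have $r(\varnothing)=0$. Let $X$ be finite, and apply Lemma \ref{lem:step} to all flats $W$ of $P$. If $e\notin\cl_N(X)$, then $\delta(X+e)$ and $\delta(X)$ have the same closure in $P$, so $r(X+e)=r(X)+1$. If $e\in\cl_N(X)$, then
\[
\cl_P(\delta(Y+e))=\cl_P(\delta(Y)+x)\qquad\text{for all }Y\supseteq X.
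\]
In this case $r(X+e)-r(X)$ is $0$ or $1$. If it is $0$, then $x\in\cl_P(\delta(X))$, and so $r(Y+e)=r(Y)$ for all $Y\supseteq X$. Thus the increments of $r$ lie in $\{0,1\}$ and do not increase as the set grows. So $r$ is a matroid rank function, and the first case shows that the matroid is a lift of $N$.

Forests are independent because they are independent in $N$. Let $C$ be a cycle with gain $c$. If $c=\ep$, then $r(C)=|C|-1$, so $C$ is a circuit. If $c\in\Gamma_1-\{\ep\}$, then $C$ is independent because $c$ is not a loop of $P$. If $c\notin\Gamma_1$, then $C$ is already independent in $N$. Finally, $\delta(E(K_n^\Gamma))=\cD$ for $n\ge2$.
\end{proof}

Suppose that $r(P)\le1$, and let $\{\Gamma_1\}\cup\cA$ be the Frobenius partition given by the loops of $P$. A circuit of $N$ remains dependent in $M_P$ exactly when its gain group is trivial or lies in a member of $\cA$. These circuits form the linear class of \cite[Definition 3.1]{Walsh}, so $M_P(G,\psi)=M(\Gamma,\Gamma_1,\cA,G,\psi)$.

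\section{Examples}\label{sec:examples}

\subsection{Groups of dilatations}

The elements of $\cD$ can be thought of as directions, for the following reason.

\begin{example}\label{ex:dilatation}
Let $E$ be a right vector space over a division ring, and let $\Gamma$ be any group of maps $z\mapsto zb+a$ of $E$ with $b\ne0$. Let $\Gamma_1$ consist of the translations in $\Gamma$. Each $g\notin\Gamma_1$ has a unique fixed point $p(g)$. Assign the vector $a$ to the translation by $a$, and the vector $p(g)-p(h)$ to the pair $(g,h)$. Let $P$ be the resulting vector matroid on $\cD$.

A flat $W$ of $P$ is the preimage of a subspace $E'$. The group $\Gamma$ permutes the cosets of $E'$, and $A_W(g)$ is the stabilizer of $p(g)+E'$. Together with $p(g^\gamma)=\gamma^{-1}(p(g))$, this gives (F1)--(F3). So $P$ is a Frobenius geometry.
\end{example}

For instance, take $t+1$ such maps of a $t$-dimensional quaternionic space, with affinely independent fixed points and with multipliers $b$ that freely generate a free group. They generate a group $\Gamma$ for which $\Gamma_1$ is trivial and $r(P)=t$. So for infinite groups $P$ need not be determined by its restriction to $\Gamma_1$, and the frame matroid over $\Gamma$ itself can have proper balance-respecting lifts.

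\subsection{Finite groups}

For finite groups the restriction to $\Gamma_1$ is all that matters.

\begin{proposition}\label{prop:finite}
Let $\Gamma$ be finite. If $P$ is a Frobenius geometry with kernel $\Gamma_1$, then $\Gamma_1$ is admissible, $Q=P|\Gamma_1$ is a normal matroid, and $M_P$ has rank function \eqref{eq:finite}. Every normal matroid on an admissible subgroup arises in this way.
\end{proposition}
\begin{proof}
The loops of $P$ give a Frobenius partition of $\Gamma$, so $\Gamma_1$ is admissible, and $Q$ is normal by (F1). Since $\kappa(X)=\delta(X)\cap\Gamma_1$, to prove \eqref{eq:finite} it suffices to show that a subgroup $H$ is $W$-small whenever $W$ is a Frobenius set with $H\cap\Gamma_1\le\Lambda_W$. The Frobenius partition of $\Gamma/\Lambda_W$ induces on $H\Lambda_W/\Lambda_W$ a Frobenius partition with trivial kernel. By Lemma \ref{lem:count} it has at most one nontrivial part, as required.

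Conversely, let $Q$ be a normal matroid on an admissible subgroup $\Gamma_1$. If $\Gamma_1=\Gamma$, take $P=Q$. Otherwise fix a Frobenius partition with kernel $\Gamma_1$, and let $A(g)$ be the part containing $g\notin\Gamma_1$. By Lemma \ref{lem:count} and malnormality, each pair $(g,h)\in\cD$ determines a unique $\tau\in\Gamma_1$ with $A(h)=A(g)^\tau$. Extend $Q$ to a matroid $P$ on $\cD$ by making $(g,h)$ a copy of $\tau$.

A flat $W$ of $P$ consists of a flat $\Lambda$ of $Q$ and all pairs $(g,h)$ for which $A(g)$ and $A(h)$ are conjugate under $\Lambda$. This gives (F1). With $A=A(g)$, the set $A_W(g)$ lies in the subgroup $A\Lambda$ and has $|\Lambda|+|\Lambda|(|A|-1)$ elements. So it equals $A\Lambda$, which gives (F2). If $(g,g^\gamma)\in W$, then $A^\gamma=A^x$ for some $x\in\Lambda$, so $\gamma\in Ax$. This gives (F3).
\end{proof}

When $(\Gamma,\Gamma_1)$ is scalar and $A$ generates the field, the normal subgroups of $\Gamma$ inside $\Gamma_1$ are precisely the subspaces, which are the flats of $Q^*$. Normal matroids are then another way of describing the loopless $q$-matroids of \cite{JP}. For example, every partition of $\GF(q)^d$ into at least two nonzero subspaces gives one of rank two. The next lemma shows that only scalar pairs have normal matroids of rank greater than one.

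\begin{lemma}\label{lem:scalar}
Let $\Gamma_1$ be an admissible subgroup of a finite group $\Gamma$. If $\Gamma_1$ is partitioned into at least two nontrivial normal subgroups of $\Gamma$, then $(\Gamma,\Gamma_1)$ is scalar.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:andre}, $\Gamma_1$ is a vector space over the field of endomorphisms that preserve the parts. Write $\Gamma=\Gamma_1\rtimes A$ with $A$ trivial or malnormal. Conjugation by an element of $A$ preserves each part, so it is multiplication by a scalar. The action of $A$ is faithful by malnormality.
\end{proof}

\section{A converse for all groups}\label{sec:infinite}

In this section we prove Theorem \ref{thm:infinite}. A matroid on $K_\infty^\Gamma$ is \emph{symmetric} if it is invariant under all permutations of the vertices. We begin with this case.

\begin{theorem}\label{thm:symmetric}
If $M$ is a symmetric balance-respecting matroid on $K_\infty^\Gamma$, then $M=M_P(K_\infty^\Gamma)$ for a unique Frobenius geometry $P$.
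\end{theorem}
\begin{proof}
A finite set $X$ does not span an edge with an end outside the vertex set of $X$. Otherwise, by symmetry, it would span an infinite star, which is independent.

\begin{claim}
For finite $X$, the number $r(X)-r_0(X)$ depends only on the conjugacy classes of the gain groups $H_1,\dots,H_k$ of the components of $X$.
\end{claim}
\begin{proof}
We change one component at a time, passing through unused vertices if necessary. It suffices to compare $Y\cup C$ with $Y\cup C'$, where $Y,C,C'$ are pairwise vertex-disjoint and $C,C'$ are connected with conjugate gain groups. Choose an edge $e=g_{uv}$ from $C$ to $C'$ with $gH_{C'}(v)g^{-1}=H_C(u)$, and let $T,T'$ be spanning trees of $C,C'$. By Lemma \ref{lem:walk}, the set $(C\cup T')+e$ spans $C'$. The edges of $T'+e$ can be added to $Y\cup C$ so that each reaches a new vertex. Hence
\[
r((Y\cup C\cup C')+e)=r(Y\cup C)+|T'|+1 .
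\]
The same holds with the roles reversed, so $r(Y\cup C)-|T|=r(Y\cup C')-|T'|$.
\end{proof}

Call this number $f(H_1,\dots,H_k)$. It is defined for all lists of finitely generated subgroups, trivial groups may be omitted, and $f(\gen g)=1$ for $g\ne\ep$. The formula
\begin{equation}\label{eq:f}
r(X)=r_0(X)+f(H_1,\dots,H_k)
\end{equation}
defines a matroid on every $\Gamma$-gain graph, even one with loops. It suffices to check this for a finite graph. Subdivide each edge twice, keeping its name and gain on the middle edge and giving gain $\ep$ to the forest $T$ of outer edges. The subdivided graph embeds in $K_\infty^\Gamma$, and \eqref{eq:f} is the rank of $X$ in $M/T$.

From now on we use \eqref{eq:f} on arbitrary gain graphs, adding vertices and edges when we need them. Write $g_v$ for a loop at $v$ with gain $g$. The formula shows the following.
\begin{enumerate}[label=$(\alph*)$]
\item Closure is invariant under switching and under renaming vertices.
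\item $X$ spans every edge or loop that has the same ends and gain as a walk in $X$.
\item $X$ spans no non-loop edge with an end at which $X$ has no edge.
\end{enumerate}
Let $\Gamma_1=\{g:g_v\in\cl(\{g_w\})\}$, where $v\ne w$. If $g\notin\Gamma_1$, then $\{g_v,g_w\}$ has rank $2$, as does $\{g_v,g_w,\ep_{vw}\}$. Thus
\begin{enumerate}[label=$(\alph*)$,start=4]
\item $\{g_v,g_w\}$ spans $\ep_{vw}$ whenever $g\notin\Gamma_1$.
\end{enumerate}

\begin{claim}\label{claim:new}
If $g\notin\Gamma_1$ and $X$ has no edge at $v$, then $g_v\notin\cl(X)$. Moreover, $\Gamma_1$ is a normal subgroup.
\end{claim}
\begin{proof}
We may take $X$ finite. If it spans $g_v$, then by $(a)$ it spans $g_w$ for another unused vertex $w$, and $(d)$ contradicts $(c)$. If $g,h\in\Gamma_1$, then $\{g_w,h_w\}$ spans $g_v$ and $h_v$, and hence $(gh^{-1})_v$. So $gh^{-1}\in\Gamma_1$ by the first assertion. Normality follows from $(a)$.
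\end{proof}

Let $N$ denote the frame matroid over $\Gamma/\Gamma_1$, and put $\lambda=r-r_N$. For each $x\in\cD$ take a new vertex. If $x\in\Gamma_1$, give it one loop $\ell_x$ with gain $x$. If $x=(g,h)$, give it loops $b_x$ and $\ell_x$ with gains $g$ and $h$. Contract all the elements $b_x$ in the matroid of this gain graph, and identify $\ell_x$ with $x$. This defines a matroid $P$ on $\cD$.

For finite $Y\subseteq\cD$, let $B_Y$ be the set of all loops at the vertices indexed by $Y$. By Claim \ref{claim:new}, $b_x$ is not spanned by the loops at the other vertices, so
\[
r_P(Y)=\lambda(B_Y).
\]
In particular, $\ep$ is the only loop of $P$ in $\Gamma_1$. If $v$ is an unused vertex, $a\in\Gamma_1$, and $g,h\notin\Gamma_1$, then
\begin{equation}\label{eq:P}
a\in\cl_P(Y)\iff a_v\in\cl(B_Y),\qquad
(g,h)\in\cl_P(Y)\iff h_v\in\cl(B_Y+g_v).
\end{equation}
For elements outside $Y$ this follows from the formula for $r_P$. For elements of $Y$ both sides hold, by the definition of $\Gamma_1$ in the first case and by $(d)$ and $(b)$ in the second.

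\begin{claim}
Every flat of $P$ is a Frobenius set.
\end{claim}
\begin{proof}
By taking directed unions, it suffices to treat $W=\cl_P(Y)$ with $Y$ finite. Put $B=B_Y$, and let $v,w$ be distinct unused vertices. By \eqref{eq:P} and Claim \ref{claim:new} we have $\Lambda_W=\{a\in\Gamma:a_v\in\cl(B)\}$, which is a normal subgroup by $(a)$ and $(b)$. For $g\notin\Gamma_1$ let
\[
A(g)=\{h\in\Gamma:h_v\in\cl(B+g_v)\}.
\]
This is a subgroup containing $\Lambda_W$, and $A(g^\gamma)=A(g)^\gamma$.

Let $h\in A(g)-\Lambda_W$. By exchange, $\cl(B+h_v)=\cl(B+g_v)$. If $h\in\Gamma_1$, then $B+h_w$ would span $g_v$, contrary to Claim \ref{claim:new}. So $h\notin\Gamma_1$ and $A(h)=A(g)$. It follows that $A(g)=A_W(g)$ and that (F1) and (F2) hold.

For (F3), suppose that $g^\gamma\in A(g)$. Then $B+g_v+g_w$ spans $(g^\gamma)_w$. By $(d)$, and by $(d)$ switched by $\gamma$ at $w$, it spans both $\ep_{vw}$ and $\gamma_{vw}$. So it spans $\gamma_v$. If $\gamma\notin A(g)$, exchange gives $g_w\in\cl(B+g_v+\gamma_v)$, contrary to Claim \ref{claim:new}.
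\end{proof}

\begin{claim}
$\lambda(X)=r_P(\delta(X))$ for every finite edge set $X$.
\end{claim}
\begin{proof}
Neither side changes if we replace a component by a single vertex $v$ with loops that generate its gain group $H$. Do this for every component. We now spread out the loops at $v$ without changing $\lambda$.

If $H\le\Gamma_1$, move each loop to its own new vertex. This changes neither the closure nor $r_N$. Otherwise we may choose the generators $g,h_1,\dots,h_m$ of $H$ outside $\Gamma_1$, multiplying by $g$ where necessary. Form $X'$ by replacing these loops with the loops $g_{w_j}$ and $(h_j)_{w_j}$ at new vertices $w_1,\dots,w_m$. By $(d)$ and $(b)$, the sets $X\cup\{g_{w_1},\dots,g_{w_m}\}$ and $X'+g_v$ have the same closure. They also have the same rank in $N$. By Claim \ref{claim:new}, each added loop raises both $r$ and $r_N$ by one. So $\lambda(X)=\lambda(X')$.

After treating every component we have a disjoint union of copies of sets $B_{\{x\}}$, with $x$ ranging over a finite set $Y\subseteq\delta(X)$. By \eqref{eq:P}, repeated copies do not affect $\lambda$, so $\lambda(X)=r_P(Y)$. For the Frobenius set $W=\cl_P(Y)$, the chosen generators of each $H$ lie in $\Lambda_W$ or in a single $A_W(g)$. Hence $\delta(X)\subseteq W$, and $r_P(Y)=r_P(\delta(X))$.
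\end{proof}

This proves that $M=M_P(K_\infty^\Gamma)$. Suppose that also $M=M_{P'}(K_\infty^\Gamma)$, where $P'$ has kernel $\Gamma_1'$. Then \eqref{eq:f} agrees with $M_{P'}$ on all gain graphs. For $g\ne\ep$, Definition \ref{def:matroid} gives $f(\gen g,\gen g)=1$ exactly when $g\in\Gamma_1'$, so $\Gamma_1'=\Gamma_1$. A Frobenius set contains $Y$ if and only if it contains $\delta(B_Y)$. Therefore $r_{P'}(Y)=r_{P'}(\delta(B_Y))=\lambda(B_Y)=r_P(Y)$ for all finite $Y$.
\end{proof}

To remove the symmetry assumption, we show that a dependence that occurs often enough must occur everywhere. A \emph{copy} of an edge set in $K_\infty^\Gamma$ is its image under a permutation of the vertices.

\begin{lemma}\label{lem:copies}
Let $M$ be a balance-respecting matroid on $K_\infty^\Gamma$, let $X$ be finite, and let $e\notin\cl(X)$. Then some finite set of vertices meets every copy $(X',e')$ of $(X,e)$ for which $e'\in\cl(X')$.
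\end{lemma}
\begin{proof}
Suppose not. Let $S$ be the vertex set of $X+e$, and let $k=r(X)+2$. There are copies $(\pi_iX,\pi_ie)$ with $\pi_ie\in\cl(\pi_iX)$ for $1\le i\le k$, such that $S,\pi_1S,\dots,\pi_kS$ are pairwise disjoint. Let $T_i$ consist of the edges of gain $\ep$ from $s$ to $\pi_is$, for $s\in S$. Balanced $4$-cycles show that $X\cup T_i$ spans $\pi_iX$, hence $\pi_ie$, and hence $e$. So adding $T_i$ to $X+e$ raises the rank by at most $|S|-1$. Since $T_1\cup\dots\cup T_k$ is a forest, submodularity gives
\[
k|S|\le r(X)+1+k(|S|-1),
\]
contrary to the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Each $M_P$ is a $\Gamma$-construction. Conversely, the values of a $\Gamma$-construction on the finite subgraphs of $K_\infty^\Gamma$ define a symmetric balance-respecting matroid. They also determine the construction. Indeed, every finite loopless gain graph arises from such a subgraph by duplicating edges, and duplicates are parallel elements because they form balanced cycles. So the bijection follows from Theorem \ref{thm:symmetric}.

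Now let $M$ be any balance-respecting matroid on $K_\infty^\Gamma$. Call a pair $(X,e)$, with $X$ finite, \emph{stable} if $e'\in\cl_M(X')$ for all its copies $(X',e')$. Let $Y$ be a finite edge set. Apply Lemma \ref{lem:copies} to a suitable copy of each unstable pair contained in $Y$. We obtain a finite set of vertices such that, for each copy $\pi Y$ avoiding it and each $X+e\subseteq Y$, we have $\pi e\in\cl_M(\pi X)$ exactly when $(X,e)$ is stable. So the stable pairs define the closure operator of a balance-respecting matroid on $Y$.

These matroids are compatible with restriction and with vertex permutations. They therefore define a symmetric balance-respecting matroid $M'$ on $K_\infty^\Gamma$. By definition $\cl_{M'}(X)\subseteq\cl_M(X)$ for all $X$, so $M$ is a quotient of $M'$. Apply Theorem \ref{thm:symmetric} to $M'$.
\end{proof}

\section{A converse on finitely many vertices}\label{sec:finite}

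Throughout this section $\Gamma$ is any group, $|V|=n\ge4$, and $M$ is a balance-respecting matroid on $K_V^\Gamma$ that satisfies $(*)$. If $\Gamma$ is trivial then $M$ is graphic by Lemma \ref{lem:rank}, so we assume that it is not. As in \cite{Walsh22,BW,Walsh}, we will read a partition of $\Gamma$ from the rank function. The new difficulty is that the rank of a configuration may depend on where it sits in the graph.

\subsection{The partition}

For a nontrivial subgroup $H$, a set $S\subseteq V$ with $|S|\ge2$, and $\eta\colon V\to\Gamma$, let
\[
K(S,H,\eta)=\{(\eta(u)^{-1}h\eta(v))_{uv}: h\in H,\ u,v\in S,\ u\ne v\}.
\]
We omit $\eta$ when it is identically $\ep$. This set has rank at least $|S|$ by Lemma \ref{lem:rank}, and we call $S$ \emph{tight} for $(H,\eta)$ if equality holds. We call $H$ \emph{thin} if every $S$ is tight for $(H,\eta)$, for every $\eta$.

\begin{lemma}\label{lem:thin}
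If for some $\eta$ every $4$-element set is tight for $(H,\eta)$, then $H$ is thin. If $M$ is a lift as in $(*)$, then one tight set suffices.
\end{lemma}
\begin{proof}
Write $K(S)$ for $K(S,H,\eta)$. By Lemma \ref{lem:walk}, $K(S)$ and one further edge span $K(S+w)$, so supersets of tight sets are tight. If $M$ is a lift as in $(*)$, an edge to a new vertex always raises the rank, so subsets of tight sets are tight as well. In that case one tight set makes all sets tight for $(H,\eta)$.

In general, if $S,S'$ are tight and $|S\cap S'|\ge2$, then submodularity and Lemma \ref{lem:rank} give
\[
r(K(S\cap S'))\le|S|+|S'|-|S\cup S'|=|S\cap S'|.
\]
When $n\ge5$, each $3$-set is the intersection of two $4$-sets and each $2$-set is the intersection of two $3$-sets. So in either case of $(*)$, tightness of all $4$-sets implies tightness of all sets.

Now change $\eta$ at one vertex $w$. The $2$-sets avoiding $w$ remain tight, so all $4$-sets are tight, and hence all sets are. Every function $V\to\Gamma$ is reached by at most $n$ such changes.
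\end{proof}

\begin{lemma}
The maximal thin subgroups form a partition $\Pi$ of $\Gamma$ that is closed under conjugation.
\end{lemma}
\begin{proof}
Let $g\ne\ep$. By Lemma \ref{lem:walk}, $K(S,\gen g,\eta)$ is spanned by a spanning tree and one more edge, so $\gen g$ is thin. This set therefore spans $K(S,H,\eta)$ for every thin $H$ containing $g$. By Lemma \ref{lem:walk} it spans $K(S,A,\eta)$, where $A$ is generated by all these groups $H$. So $A$ is thin, and it is the unique maximal thin subgroup containing $g$. Conjugates of thin groups are thin because $K(S,H^\gamma,\eta)=K(S,H,\gamma\eta)$.
\end{proof}

For $A\in\Pi$, an \emph{$A$-bundle} is a set $K(\{u,v\},A,\eta)$. It has rank $2$, and conjugate parts have the same bundles. Two vertex-disjoint $A$-bundles lie in a common set $K(S,A,\eta)$ with $|S|=4$, so their union has rank $3$ or $4$. The following argument is akin to the propagation of dependence among bracelets in \cite{BFS}.

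\begin{lemma}\label{lem:type}
For each $A\in\Pi$, all unions of two vertex-disjoint $A$-bundles have the same rank. If $M$ is a lift of $F(K_V^\Gamma,\psi/\Gamma_0)$, then either $A\le\Gamma_0$ and this rank is $3$, or $A\cap\Gamma_0=\{\ep\}$ and it is $4$.
\end{lemma}
\begin{proof}
Suppose first that $M$ is a lift of $N=F(K_V^\Gamma,\psi/\Gamma_0)$. If $A\cap\Gamma_0=\{\ep\}$, each such union has rank $4$ already in $N$. Otherwise take $g\in A\cap\Gamma_0$ with $g\ne\ep$. Then $\{\ep_{uv},g_{uv}\}$ spans $K(\{u,v\},A)$ in $M$ and hence in $N$, so $A\le\Gamma_0$. Two disjoint $A$-bundles then span no edge between them in $N$, nor therefore in $M$. So their union has rank $3$.

Now let $n\ge5$. Let $B$ and $B'$ be disjoint bundles on $\{u_1,u_2\}$ and $\{u_3,u_4\}$, defined by a common $\eta$, with $r(B\cup B')=4$. Let $w$ be a fifth vertex, choose $\eta(w)$ freely, and put $B''=K(\{u_3,w\},A,\eta)$. Since $B\cup B'$ spans an edge between its two components, $r(B\cup B'\cup B'')\ge5$. Since $A$ is thin, $r(B'\cup B'')\le3$. By submodularity,
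\[
r(B\cup B'')\ge r(B\cup B'\cup B'')+r(B'')-r(B'\cup B'')\ge4 .
\]
So rank $4$ persists when any one of the four vertices is moved to an unoccupied vertex, with an arbitrary new value of $\eta$. As there is always an unoccupied vertex, such moves reach every ordered quadruple of distinct vertices with every choice of values.
\end{proof}

We say that $A$ has \emph{lift type} if this rank is $3$, and \emph{frame type} if it is $4$. Let $B$ and $B'$ be vertex-disjoint $A$-bundles. If $A$ has lift type, then $B+e$ has rank $3$ for each $e\in B'$, and so spans $B'$. If $A$ has frame type, then $B\cup B'$ spans every $K(S,A,\eta)$ with $|S|=4$ that contains it. Let $\Gamma_1$ consist of $\ep$ and the elements of the parts of lift type, and let $\cA$ be the set of parts of frame type.

\begin{theorem}\label{thm:partition}
Each part of lift type is normal in $\Gamma$, and $\{\Gamma_1\}\cup\cA$ is a Frobenius partition of $\Gamma$. If $M$ is a lift of $F(K_V^\Gamma,\psi/\Gamma_0)$, then $\Gamma_1=\Gamma_0$.
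\end{theorem}
\begin{proof}
Let $A\in\Pi$ and $\gamma\in\Gamma$. Take any $4$-set of vertices, name it $S=\{1,2,3,4\}$, and put $B=K(\{1,2\},A)$ and $B'=K(\{3,4\},A)$.

Suppose that $A$ has lift type. Then $B+\ep_{34}$ spans the $A$-bundle $K(\{3,4\},A^\gamma)$. By Lemma \ref{lem:walk}, the set $B+\ep_{34}+\ep_{13}$, which has rank at most $4$, spans $K(S,\gen{A,A^\gamma})$. Since $S$ was arbitrary, $\gen{A,A^\gamma}$ is thin by Lemma \ref{lem:thin}. The maximality of $A$ shows that $A$ is normal.

Suppose that $A$ has frame type and $A\cap A^\gamma\ne\{\ep\}$. Then $A^\gamma=A$. So $B\cup B'$ lies both in $K(S,A)$ and in $K(S,A,\eta)$, where $\eta$ takes the values $\ep,\ep,\gamma,\gamma$ on $1,2,3,4$. It therefore spans $\ep_{13}$ and $\gamma_{13}$, and hence spans $K(S,\gen{A,\gamma})$. As before, $\gen{A,\gamma}$ is thin, so $\gamma\in A$. Thus $A$ is malnormal.

Let $g,h\ne\ep$ lie in different parts of lift type. They commute, because these parts are normal and meet trivially. If $gh$ lay in some $A\in\cA$, then malnormality would put $g$ in $A$, which is false. So $\Gamma_1$ is a subgroup, and it is normal. The last assertion follows from Lemma \ref{lem:type}.
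\end{proof}

\subsection{The classification}

\begin{lemma}\label{lem:flats}
If $\Gamma$ is finite, then $\Gamma_1$ is admissible and $M$ is a quotient of $U_n(\Gamma,\Gamma_1)$. If $\Gamma$ is arbitrary and $\Pi=\{\Gamma\}$, then $M$ is the frame matroid or the lift matroid of $K_V^\Gamma$.
\end{lemma}
\begin{proof}
Admissibility follows from Theorem \ref{thm:partition} and Lemma \ref{lem:count}. In the first case let $Q=Q^*$. In the second, $\Gamma_1$ is trivial or equal to $\Gamma$, and we let $Q$ have only the flats $\{\ep\}$ and $\Gamma_1$. Let $N=F(K_V^\Gamma,\psi/\Gamma_1)$, and let $U$ have rank function \eqref{eq:finite}. So $U=U_n(\Gamma,\Gamma_1)$ in the first case, and $U$ is the frame or lift matroid in the second. In both cases the members of $\cA$ are conjugate, and $\Gamma=\Gamma_1A$ for each $A\in\cA$. We show that each flat $Z$ of $M$ is a flat of $U$. As $U$ is loopless, we may assume that $Z\ne\varnothing$.

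Let $g_{uv}\in Z$ and $H=H_Z(u)$. If $H$ contains a non-identity element $a$ of a part $A$, then $(ag)_{uv}\in Z$ by Lemma \ref{lem:walk}. So $Z$ contains the $A$-bundle $\{(a'g)_{uv}:a'\in A\}$, and $A\le H$. Thus $H$ is trivial or a union of parts.

If $A$ has lift type, then this bundle, together with any edge in another component of $Z$, spans the $A$-bundle through that edge. Hence $\Lambda=H\cap\Gamma_1$ is the same for all components of $Z$ that have edges, and $\kappa(Z)=\Lambda$. This subgroup is a flat of $Q$. Indeed, it is trivial or a union of normal parts, so if it is neither $\{\ep\}$ nor $\Gamma_1$, then $(\Gamma,\Gamma_1)$ is scalar by Lemma \ref{lem:scalar} and $\Lambda$ is a subspace.

At most one component of $Z$ has a gain group not contained in $\Gamma_1$. Two such components would contain $A$-bundles for the same $A\in\cA$, and these would span an edge between them.

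Now let $e\notin Z$. If $e\notin\cl_N(Z)$, then $e\notin\cl_U(Z)$. Otherwise, by (N1), (N2) and the previous paragraph, both ends of $e$ lie in one component of $Z$. Adding $e$ changes its gain group $H$ to $\gen{H,c}$ as in \eqref{eq:add}, where $c\notin H$ by Lemma \ref{lem:walk}. If $H\le\Gamma_1$, then $c\in\Gamma_1$ by (N1). If not, then $H$ contains some $A\in\cA$, and $ca\in\Gamma_1$ for some $a\in A$. Either way, $\kappa(Z+e)$ contains an element outside the flat $\Lambda$, so $e\notin\cl_U(Z)$.

Thus $M$ is a quotient of $U$. If $\Pi=\{\Gamma\}$, then in the second case both matroids have rank $n$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
One direction follows from Lemmas \ref{lem:rank} and \ref{lem:flats}. For the other, a balanced cycle is dependent in every quotient of $U_n(\Gamma,\Gamma_1)$. Each of its proper subsets lies in an unbalanced cycle, obtained by changing the gain of a missing edge. So it is a circuit if unbalanced cycles are independent.
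\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifts}]
Let $N=F(K_n^\Gamma,\psi/\Gamma_1)$. By Proposition \ref{prop:finite} and Theorem \ref{thm:construction}, each $M_Q$ is a balance-respecting lift of $N$ of rank $r(Q)$. For $Y\subseteq\Gamma_1$ put $X_Y=\{a_{12}:a\in Y+\ep\}$. Then $\kappa(X_Y)=\gen Y$, and the ranks of these sets in $M_Q$ determine $Q$.

Conversely, let $M$ be a balance-respecting lift of $N$. By Theorem \ref{thm:partition} and Lemma \ref{lem:flats}, $\Gamma_1$ is admissible and $M$ is a quotient of $U=U_n(\Gamma,\Gamma_1)$. Put $\lambda_M=r_M-r_N$ and $\lambda_U=r_U-r_N$. By \eqref{eq:lift},
\begin{equation}\label{eq:squeeze}
0\le\lambda_M(X')-\lambda_M(X)\le\lambda_U(X')-\lambda_U(X)\qquad\text{for }X\subseteq X'.
\end{equation}
Fix a flat $\Lambda$ of $Q^*$, and for $e=g_{uv}$ let $D_e=\{(ag)_{uv}:a\in\Lambda\}$. Suppose that $\cl_{Q^*}(\kappa(X))=\Lambda$ and $e\in X$. Since $\Lambda$ is normal, $\kappa(X\cup D_e)=\kappa(D_e)=\Lambda$. So \eqref{eq:squeeze} gives
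\[
\lambda_M(X)=\lambda_M(X\cup D_e)=\lambda_M(D_e).
\]
Taking $X=D_e\cup D_{e'}$, for edges $e,e'$ on different pairs of vertices, shows that $\lambda_M(D_e)$ does not depend on $e$. Therefore $\lambda_M(X)$ depends only on $\cl_{Q^*}(\kappa(X))$.

Define $r_Q(Y)=r_M(X_Y)-1=\lambda_M(X_Y)$. This is the rank function of a matroid $Q$ on $\Gamma_1$, obtained by contracting $\ep_{12}$ and retaining it as the only loop. By the previous paragraph, $r_Q(Y)=r_Q(\cl_{Q^*}(Y))$. So every flat of $Q$ is a flat of $Q^*$, and $Q$ is normal. Likewise $\lambda_M(X)=\lambda_M(X_{\kappa(X)})=r_Q(\kappa(X))$, so $M=M_Q(K_n^\Gamma)$.

Finally, if $r(Q)=t\ge2$, then the rank-one flats of $Q$ partition $\Gamma_1$, so $(\Gamma,\Gamma_1)$ is scalar by Lemma \ref{lem:scalar}. Also $t\le r(Q^*)=d$. Conversely, for a scalar pair with $d\ge t$, the subgroup $\Gamma_1$ is admissible and the truncation of $Q^*$ to rank $t$ is a normal matroid.
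\end{proof}

\subsection{Arbitrary groups}

Theorem \ref{thm:partition} has two consequences that do not need $\Gamma$ to be finite. The first extends \cite[Theorem 1.2]{Walsh}.

\begin{corollary}\label{cor:elementary}
Let $\Gamma_1$ be a normal subgroup of any group $\Gamma$ and let $n\ge4$. Every balance-respecting elementary lift $M$ of $F(K_n^\Gamma,\psi/\Gamma_1)$ equals $M(\Gamma,\Gamma_1,\cA,K_n^\Gamma,\psi)$ for some Frobenius partition $\{\Gamma_1\}\cup\cA$.
\end{corollary}
\begin{proof}
Take $\cA$ from Theorem \ref{thm:partition}. It suffices to show that the same circuits $C$ of the frame matroid are dependent in both lifts. This is clear for cycles. Otherwise $C$ is connected, has vertex set $S$ and $|S|+1$ edges, and has gain group $H\not\le\Gamma_1$. For a suitable $\eta$ it lies in $K(S,H,\eta)$, and it spans this set in $M$ by Lemma \ref{lem:walk}. So $C$ is dependent in $M$ exactly when $S$ is tight. By Lemma \ref{lem:thin} this means that $H$ is thin, which means that $H$ lies in a member of $\cA$.
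\end{proof}

\begin{corollary}\label{cor:groups}
Let $\Gamma$ be any group and let $n\ge5$. Then $K_n^\Gamma$ carries a balance-respecting matroid other than its frame and lift matroids if and only if
\begin{enumerate}[label=$(\roman*)$]
\item $\Gamma$ has a Frobenius partition with at least two nontrivial members, or
\item $\Gamma$ is abelian, is not locally cyclic, and is torsion-free or has prime exponent.
\end{enumerate}
For finite $\Gamma$, this says that $\Gamma$ is a Frobenius group or a noncyclic elementary abelian group.
\end{corollary}
\begin{proof}
Given such a matroid, $|\Pi|\ge2$ by Lemma \ref{lem:flats}. If $\cA\ne\varnothing$, Theorem \ref{thm:partition} gives $(i)$. Otherwise all parts are normal, and Lemma \ref{lem:andre} applies. In a locally cyclic group that is torsion-free or has prime exponent, any two nontrivial subgroups meet nontrivially, so $(ii)$ holds.

Conversely, $(i)$ gives a Frobenius geometry of rank one with proper kernel. In case $(ii)$, $\Gamma$ embeds as a spanning subgroup of a vector space of dimension at least two over a prime field, so Example \ref{ex:dilatation} gives a geometry of rank at least two. In both cases $M_P(K_n^\Gamma)$ has rank greater than $n$, unlike the frame and lift matroids.
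\end{proof}

\subsection{Sharpness}

Theorem \ref{thm:quotient} fails for $n=4$. Let $|\Gamma|=2$, so that the matroids $U_4(\Gamma,\Gamma_1)$ are the frame and lift matroids, both of rank $4$. The three unions of two vertex-disjoint $2$-cycles are bases of the first and circuit-hyperplanes of the second. Relaxing just one of them in the lift matroid gives a third balance-respecting matroid of rank $4$, which is a quotient of neither.

Theorem \ref{thm:lifts} fails for $n=3$. By \cite[Theorem 6]{BW}, the graphic matroid of $K_3^\Gamma$ has a non-elementary balance-respecting lift whenever the finite group $\Gamma$ has a nontrivial partition, for example when $\Gamma=S_3$.

Finally, Theorem \ref{thm:quotient} needs to allow quotients that are not of the form $M_Q$. If $U_n(\Gamma,\Gamma_1)$ has rank greater than $n$, then its truncation to rank $n$ respects balance. In this truncation the edges between two vertices have rank at least $3$. The only matroids $M_Q(K_n^\Gamma)$ of rank $n$ are the frame and lift matroids, in which these edges have rank $2$.

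\section{Future work}\label{sec:future}

Theorems \ref{thm:infinite} and \ref{thm:quotient} describe the balance-respecting matroids on $K_n^\Gamma$ when $n=\infty$, and when $n\ge5$ and $\Gamma$ is finite. For an infinite group and finite $n$ we have Theorem \ref{thm:partition} and Corollaries \ref{cor:elementary} and \ref{cor:groups}, but we have not settled the following.

\begin{problem}
Let $\Gamma$ be an infinite group and let $n\ge5$ be finite. Is every balance-respecting matroid on $K_n^\Gamma$ a quotient of $M_P(K_n^\Gamma)$ for some Frobenius geometry $P$?
\end{problem}

The difficulty is that a subgraph of $K_n^\Gamma$ has at most $n/2$ components with edges, while for infinite groups $P$ may record dependences among arbitrarily many components. Free groups are a natural first case to examine.

\end{document}
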